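\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dt}{\Delta\theta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{The monotonicity of the apsidal angle beyond power-law potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newton's precession theorem gives the apsidal angle $\Theta(r)$ of a nearly circular orbit of radius $r$ in any central field. For eccentric orbits the angle is a singular integral. Its monotonicity, which is the non-degeneracy condition of isoenergetic KAM theory, is known for power laws, for a few solvable potentials and, by a long computer-assisted proof of Fefferman and Seco, for the Thomas--Fermi atom at zero energy.

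We show that the monotonicity can be read off from Newton's formula. If $\pi/2<\Theta<\pi$ and $\Theta^2$ is a concave function of $r^2$, then on every energy level the apsidal angle strictly decreases with the eccentricity. The hypothesis holds for the Plummer, Hernquist, Jaffe, Dehnen, Navarro--Frenk--White and cored logarithmic potentials. The same method applies to all Lane--Emden polytropes of finite mass, and it extends the Fefferman--Seco inequality to every negative energy. No computer is used.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A bounded orbit in a central field moves back and forth between a pericentre and an apocentre, and the angle swept between the two is the apsidal angle $\Dt$. Newton found that for an attractive force $f(r)$ and an orbit close to the circle of radius $r$, this angle is close to
\begin{equation}\label{eq:newton}
\Theta(r)=\frac{\pi}{\sqrt{3+\dfrac{r}{f}\dfrac{df}{dr}}}\,.
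\end{equation}
By Bertrand's theorem \cite{Bertrand}, it is the same on all bounded orbits only for the inverse square and the linear force. For any other force one wants to know how $\Dt$ changes as the orbit becomes eccentric.

The question arises in several fields. The non-vanishing of the derivative of $\Dt$ with respect to the angular momentum is the non-degeneracy condition of isoenergetic KAM theory, and it allows closed orbits to be continued under perturbation \cite{BDF}. In stellar dynamics $\Dt$ locates the resonances of a nearly spherical galaxy \cite{BT,TT}. In atomic physics the same derivative, for the Thomas--Fermi potential, is an ingredient of the proof by Fefferman and Seco of the Dirac--Schwinger correction to the energy of a large atom \cite{FS2}.

We consider the system
$$
\ddot x=-f(r)\frac{x}{r},\qquad x\in\R^2\setminus\{0\},\quad r=|x|,\quad f=-\frac{dV}{dr}>0,
$$
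with $V$ smooth. The energy $E=\frac12|\dot x|^2-V$ and the angular momentum $\ell=|x\wedge\dot x|$ are conserved. A bounded orbit with $\ell>0$ and apsidal distances $r_-<r_+$ has apsidal angle
\begin{equation}\label{eq:angle}
\Dt=\int_{r_-}^{r_+}\frac{\ell\,dr}{r^2\sqrt{2(E+V(r))-\ell^2/r^2}}\,.
\end{equation}
The derivative $\partial_\ell$ is always taken at fixed $E$. On an energy level the eccentricity $(r_+-r_-)/(r_++r_-)$ decreases with $\ell$, so $\partial_\ell\Dt>0$ means that $\Dt$ decreases with the eccentricity.

For the power laws $f=r^{-\alpha-1}$ the picture is complete. After numerical and perturbative studies such as \cite{Valluri}, Castelli proved that $\partial_\ell\Dt>0$ for $\alpha=0$ \cite{C1} and, with the help of interval arithmetic, for $-2<\alpha<1$ \cite{C2}. Rojas \cite{Rojas} applied Schaaf's criterion for period functions \cite{Schaaf} to shorten the proof in part of this range, and to obtain the opposite sign for $\alpha<-2$ and $1<\alpha<2$. In these problems scale invariance reduces $\Dt$ to a function of one variable.

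Much less is known for other forces. In a few cases, such as the isochrone \cite{BT} and the Levi-Civita potential \cite{BDF}, the integral \eqref{eq:angle} is elementary. The deepest result we know is that of Fefferman and Seco \cite{FS1}, who proved the monotonicity for the Thomas--Fermi potential at the single energy $E=0$. Their proof is computer-assisted and takes more than $140$ pages.

Our main result involves the force only through Newton's formula \eqref{eq:newton}, and its conclusion holds for all energies and eccentricities.

\begin{theorem}\label{th:main}
Let $f$ be smooth and positive on $(0,\infty)$. Suppose that $\pi/2<\Theta(r)<\pi$ for all $r$ and that $\Theta^2$ is a concave function of $r^2$. Then
$$
\partial_\ell\Dt>0
$$
on every bounded non-circular orbit with $\ell>0$.
\end{theorem}

The theorem of \cite{C2} is the case in which $\Theta$ is constant. Other examples are the Plummer potential $V=(1+r^2)^{-1/2}$ and the cored logarithmic potential $V=-\frac12\log(1+r^2)$, for which $\Theta^2/\pi^2$ equals $(1+r^2)/(4+r^2)$ and $(1+r^2)/(4+2r^2)$ respectively. Most galaxy models are specified by their density, and for these the hypothesis can be checked by inspection.

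\begin{theorem}\label{th:density}
Let $f(r)=r^{-2}\int_0^r\rho(s)s^2\,ds$ with $\rho$ smooth and positive on $(0,\infty)$. Suppose that the slope $\gamma=-d\log\rho/d\log r$ is a positive concave function of $r$ and that $\gamma(0^+)<3$. Then the hypotheses of Theorem \ref{th:main} hold.
\end{theorem}

This covers the densities $r^{-\gamma_0}(1+r^a)^{-m}$ and $r^{-\gamma_0}\exp(-r^a)$ with $0\le\gamma_0<3$, $0<a\le1$ and $m>0$. Among them are the Hernquist, Jaffe, Dehnen and Navarro--Frenk--White models and the Einasto models of exponent $a\le1$; see \cite{BT}.

The method also applies to self-consistent fields, where the potential is known only as the solution of a differential equation.

\begin{theorem}\label{th:poly}
Let $0<n<5$ and let $V$ be the regular radial solution of the Lane--Emden equation $\Delta V=-V^n$ in $\R^3$ with $V(0)=1$, up to its first zero. Then $\partial_\ell\Dt>0$ on every non-circular orbit with $\ell>0$ and $-1<E\le0$.
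\end{theorem}

These are the energies of the stars that make up the polytrope. The remaining polytrope of finite mass, $n=5$, is the Plummer model.

\begin{theorem}\label{th:TF}
Let $V=\chi(r)/r$ be the potential of the neutral Thomas--Fermi atom, where $d^2\chi/dr^2=r^{-1/2}\chi^{3/2}$, $\chi(0)=1$ and $\chi(\infty)=0$. For every $E\le0$ there is $C_E>0$ such that $\partial_\ell\Dt\ge C_E$ on all non-circular orbits of energy $E$ with $\ell>0$.
\end{theorem}

The case $E=0$ is the theorem of \cite{FS1}. Indeed, the function $F(\Omega)=\int(\chi/r-\Omega^2/r^2)_+^{1/2}dr$ studied there satisfies $dF/d\Omega=-\Dt$ with $\ell=\sqrt2\,\Omega$. In that case only our proof is new. Theorem \ref{th:TF} extends the inequality from the Fermi level to all occupied levels. Positive ions are not treated here.

\begin{corollary}\label{cor}
Fix an energy level in any of the four theorems, and let $r_0$ and $\ell_{\max}$ be the radius and the angular momentum of its circular orbit. Then $\ell\mapsto\Dt$ is an increasing diffeomorphism from $(0,\ell_{\max})$ onto $(\theta_*,\Theta(r_0))$, where
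\begin{itemize}
\item $\theta_*=\max\{\pi/2,\ \Theta(0^+)^2/\pi\}$ in Theorems \ref{th:main}, \ref{th:density} and \ref{th:poly};
\item $\theta_*=\pi$ for $E<0$ and $\theta_*=3\pi/2$ for $E=0$ in Theorem \ref{th:TF}.
\end{itemize}
\end{corollary}

Thus Newton's formula always overestimates the apsidal angle. Every rational multiple of $\pi$ in the above interval belongs to exactly one closed orbit on the level, up to rotation and reflection. Every invariant torus with $0<\ell<\ell_{\max}$ is isoenergetically non-degenerate.

The proof has three steps. We first write $\partial_\ell\Dt$ as an integral of the derivative of an auxiliary function $\Phi$ against a positive kernel. Next we show that $\Phi$ is monotone when the curvature of the Jacobi metric, corrected by a one-parameter factor, increases on both sides of the circular orbit. Finally we verify this in each of the four settings. The second step combines two known ideas. One is Schaaf's criterion \cite{Schaaf}. The other is the theorem of Sinclair and Tanaka \cite{ST} that monotone curvature makes the half period function monotone on a sphere of revolution with reflective symmetry. Remark \ref{rem:schaaf} describes the relation.

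\section{The radial equation and the apsidal angle}

From now on $t=\log r$, and a prime denotes $d/dt$. We describe the force by
$$
v=rf=-V',\qquad u=1+\frac{v'}{v},\qquad N=\frac{1}{1+u}=\frac{\Theta^2}{\pi^2}.
$$
The power law $f=r^{-\alpha-1}$ has $u=1-\alpha$. For a given energy $E$ we set, wherever $E+V>0$,
$$
G=2r^2(E+V),\qquad w=\frac{v}{E+V},\qquad p=w-2,\qquad Y=w+u-1.
$$
Differentiation gives
\begin{equation}\label{eq:basic}
G'=-pG,\qquad p'=w'=wY,\qquad Y'=wY+u'.
\end{equation}

We call $E$ \emph{admissible} if $\{E+V>0\}$ is an interval $(0,R)$ with $R\le\infty$, if $G\to0$ at both ends of this interval, and if $Y>0$ on it. In that case $p$ is strictly increasing, and $G$ has a unique critical point $t_0=\log r_0$. This is a non-degenerate maximum, with value $G_0=\ell_{\max}^2$, and it corresponds to the circular orbit. At $t_0$ we have $w=2$ and $Y=1+u$.

For $0<g<G_0$ let $t_-(g)<t_0<t_+(g)$ be the solutions of $G=g$, and put $p_\pm=p(t_\pm)$. Define
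$$
\Phi(g)=\sqrt{G_0-g}\,\Big(\frac1{p_+}-\frac1{p_-}\Big).
$$

\begin{lemma}\label{lem:formula}
Let $E$ be admissible. Then $\Phi$ extends to a $C^1$ function on $(0,G_0]$ with $\Phi(G_0)=\sqrt{G_0N(t_0)}$. For $0<\ell<\ell_{\max}$,
\begin{equation}\label{eq:mean}
\Dt=\frac{2}{\sqrt{G_0}}\int_0^{\pi/2}\Phi(g_\varphi)\,d\varphi,\qquad \frac1{g_\varphi}=\frac{\sin^2\varphi}{\ell^2}+\frac{\cos^2\varphi}{G_0},
\end{equation}
and
\begin{equation}\label{eq:deriv}
\partial_\ell\Dt=\frac{2}{G_0-\ell^2}\int_{\ell^2}^{G_0}\frac{d\Phi}{dg}\,\sqrt{\frac{G_0-g}{g-\ell^2}}\;dg.
\end{equation}
\end{lemma}

\begin{proof}
The function $\sigma=\operatorname{sgn}(t-t_0)\sqrt{G_0-G}$ is a smooth coordinate. With $g=G_0-\sigma^2$ we have $\Phi(g)=\frac g2\big(\frac{dt}{d\sigma}(\sigma)+\frac{dt}{d\sigma}(-\sigma)\big)$. This is smooth and even in $\sigma$, hence $C^1$ in $\sigma^2$. The value at $\sigma=0$ follows from $G''(t_0)=-2G_0(1+u(t_0))$.

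By \eqref{eq:angle} and \eqref{eq:basic},
$$
\Dt=\int_{t_-(\ell^2)}^{t_+(\ell^2)}\frac{\ell\,dt}{\sqrt{G-\ell^2}}=\int_{\ell^2}^{G_0}\frac{\ell\,\Phi(g)\,dg}{g\sqrt{(g-\ell^2)(G_0-g)}}.
$$
The substitution $g=g_\varphi$ satisfies
$$
\frac{\ell\,|dg|}{g\sqrt{(g-\ell^2)(G_0-g)}}=\frac{2\,d\varphi}{\sqrt{G_0}},\qquad
\partial_\ell g_\varphi=\frac{2g^2\sin^2\varphi}{\ell^3}=\frac{2g(G_0-g)}{\ell(G_0-\ell^2)}.
$$
The first relation gives \eqref{eq:mean}. Differentiating \eqref{eq:mean} and returning to the variable $g$ gives \eqref{eq:deriv}.
\end{proof}

\section{Asymptotic values of the apsidal angle}

\begin{lemma}\label{lem:limits}
Let $E$ be admissible and suppose that $u$ has a finite limit $u_0$ as $r\to0$. Let $p_R\in(0,\infty]$ be the limit of $p$ as $r\to R$. Then
$$
\lim_{\ell\to\ell_{\max}}\Dt=\Theta(r_0),\qquad
\lim_{\ell\to0}\Dt=\frac{\pi}{p_R}+\pi\max\Big\{\frac12,\frac1{1+u_0}\Big\}.
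$$
Moreover $p_R=\infty$ if $R<\infty$.
\end{lemma}

\begin{proof}
The first limit follows from \eqref{eq:mean}. Since $w$ is positive and increasing, it has a limit $w_0\in[0,2)$ as $t\to-\infty$. Then $w'$ tends to $w_0(w_0+u_0-1)$, which must vanish. Both factors are non-negative, so $w_0=\max\{0,1-u_0\}$.

It follows that $\Phi(0^+)=\sqrt{G_0}\,\big(1/p_R+1/(2-w_0)\big)$. In particular $\Phi$ is bounded, and the second limit follows from \eqref{eq:mean} by dominated convergence. If $R<\infty$, then $\log G\to-\infty$ at a finite value of $t$, so the increasing function $p=-(\log G)'$ is unbounded.
\end{proof}

\section{Preliminary results and a monotonicity criterion}

Let $E$ be admissible. The orbits of energy $E$ are the geodesics of the Jacobi metric $G\,(dt^2+d\theta^2)$, whose Gauss curvature is
$$
K=\frac{p'}{2G}=\frac{wY}{2G}>0.
$$
We introduce the notation
$$
k=\frac{K'}{K},\qquad y=\frac1Y,\qquad B=\frac{2uY-u'}{3Y^2},\qquad S=2k^2-3pk-3k'.
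$$
Wherever $u\ne0$ we also set
$$
\beta=-\frac{u'}{u},\qquad \delta=3-u,\qquad \gamma=\beta+\delta.
$$
The density that generates the field in $\R^3$ is $\rho=-\Delta V=uv/r^2$. Hence $\gamma=-\rho'/\rho$, in agreement with Theorem \ref{th:density}. Note that $\delta'=u\beta$ and $\gamma'=\beta'+u\beta$.

\begin{lemma}\label{lem:S}
We have $k=3Y(1-B)$ and
\begin{equation}\label{eq:S}
S=9u'-2u(3-u)+\big((6-8u)u'-3u''\big)y+5u'^2y^2.
\end{equation}
Wherever $u\neq0$,
\begin{equation}\label{eq:S2}
-\frac Su=2\delta+9\beta+\big(3\beta^2+(6-5u)\beta-3\gamma'\big)y-5u\beta^2y^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $k=Y+Y'/Y+p=3Y-2u+u'y$, which is the first claim. Using $w=Y+1-u$ and $y'=-wy-u'y^2$, we find
\begin{align*}
k'&=3Y^2+3(1-u)Y+\big(u''-(1-u)u'\big)y-u'^2y^2,\\
k(2k-3p)&=9Y^2+9(1-u)Y+9u'-2u(3-u)+(3-5u)u'y+2u'^2y^2.
\end{align*}
This gives \eqref{eq:S}. Substituting $u'=-u\beta$ and $u''=u(\beta^2+u\beta-\gamma')$ gives \eqref{eq:S2}.
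\end{proof}

We now correct the curvature so that it becomes stationary on the circular orbit. Put
$$
B_0=B(t_0),\qquad c=\frac{1-B_0}{2},\qquad I=\{t:1+cp(t)>0\}.
$$
The set $I$ is an interval containing $t_0$, since $p$ is increasing. On $I$ define
$$
\widetilde K=\frac{K}{(1+cp)^3},\qquad D=\frac{\widetilde K'}{\widetilde K}=k-\frac{3cp'}{1+cp}.
$$
From $k=3Y(1-B)$ and $p'=wY$ we obtain
\begin{equation}\label{eq:D}
(1+cp)D=3Y\big(B_0-B(1+cp)\big),\qquad 1+cp=B_0+(1-B_0)\frac w2.
\end{equation}
In particular $D(t_0)=0$.

\begin{proposition}\label{prop:crit}
Let $E$ be admissible.
\begin{itemize}
\item[i)] If $(t-t_0)D>0$ on $I\setminus\{t_0\}$, then $\partial_\ell\Dt>0$ for $0<\ell<\ell_{\max}$.
\item[ii)] If $S<0$ at every zero of $D$ in $I$, then $\partial_\ell\Dt$ is bounded below on $(0,\ell_{\max})$ by a positive constant.
\end{itemize}
\end{proposition}

\begin{proof}
$i)$ Let $s=G_0-g$. Adding and subtracting $c$, we write
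$$
\Phi=\Phi_++\Phi_-,\qquad \Phi_\pm=\pm\sqrt s\,\Big(\frac1{p_\pm}+c\Big)=\sqrt s\;\frac{1+cp_\pm}{|p_\pm|}.
$$
By \eqref{eq:deriv} it is enough to show that $d\Phi_\pm/ds<0$. Fix one of the two branches. Along it $ds=pG\,dt$, and $|p|$ has a positive derivative with respect to $s$.

While the branch stays in $I$, put $P=p^2/(1+cp)^2$. Then $\Phi_\pm=(P/s)^{-1/2}$ and
$$
\frac{dP}{ds}=\frac{2p'}{G(1+cp)^3}=4\widetilde K .
$$
The hypothesis says that $d\widetilde K/ds=\widetilde KD/(pG)>0$. Thus $P$ is a strictly convex function of $s$ that vanishes at $s=0$. Hence $s\,dP/ds>P$, and so $d\Phi_\pm/ds<0$.

Outside $I$ the factor $1/|p|\pm c$ is non-positive and has a negative derivative with respect to $s$. Its product with $\sqrt s$ therefore has a negative derivative too.

$ii)$ Since $p''/p'=k-p$,
$$
D'=k'-\frac{3cp'}{1+cp}(k-p)+\frac13\Big(\frac{3cp'}{1+cp}\Big)^2.
$$
At a zero of $D$ this equals $k'-k(k-p)+k^2/3=-S/3$. So $D'>0$ at every zero of $D$ in the interval $I$. Hence $t_0$ is the only zero, and $i)$ applies.

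As $s\to0$ on either branch, $d\widetilde K/ds$ tends to $\mu=-KS/(3p'G)$ evaluated at $t_0$. Therefore $s\,dP/ds-P=2\mu s^2+o(s^2)$, and
\begin{equation}\label{eq:end}
\frac{d\Phi}{dg}(G_0)=2\mu\,\big(4K(t_0)\big)^{-3/2}.
\end{equation}
Here $\mu>0$, so $d\Phi/dg$ is positive on $(0,G_0]$. Let $m$ be its minimum on $[G_0/2,G_0]$. By \eqref{eq:deriv}, $\partial_\ell\Dt\ge\pi m$ when $\ell^2\ge G_0/2$. When $\ell^2<G_0/2$,
$$
\partial_\ell\Dt\ge\frac{2m}{G_0}\int_{G_0/2}^{G_0}\sqrt{1-g/G_0}\;dg>0,
$$
and this bound does not depend on $\ell$.
\end{proof}

\begin{remark}\label{rem:schaaf}
In the area coordinate $A=\int G\,dt$ one has $d^2G/dA^2=-2K$, and $S$ is a positive multiple of $d^2(K^{-2/3})/dA^2$. Thus $S<0$ is Schaaf's condition \cite{Schaaf} for the one-dimensional potential $-G(A)$. The shear $A\mapsto A-cG$ turns $K$ into $\widetilde K$, and for $c=0$ the hypothesis of $i)$ is the monotone curvature condition of \cite{ST}. Schaaf's condition itself is too strong for our purpose. By \eqref{eq:S} it fails, for instance, for the cored logarithmic potential at high energy.
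\end{remark}

\section{Proof of the monotonicity for a concave Newton angle}

\begin{lemma}\label{lem:adm}
Suppose that $0<u<3$ and $u'\le0$ on $(0,\infty)$. Then the energy of every bounded orbit with $\ell>0$ is admissible, and $R<\infty$.
\end{lemma}

\begin{proof}
We have $G'=2r^2\big(2(E+V)-v\big)$, and the bracket has derivative $-(1+u)v<0$. Suppose that $E+V>0$ everywhere. Then $v=-V'$ is integrable in $t$ near $+\infty$, so its lower limit there is zero. The decreasing bracket is then positive everywhere. Hence $G'>0$ and there is no bounded orbit. It follows that $\{E+V>0\}=(0,R)$ with $R<\infty$, and $G(R)=0$.

Since $(rv)'=urv>0$, both $v$ and $V$ are $O(1/r)$ as $r\to0$, so $G\to0$ there.

It remains to show that $Y>0$. This is clear where $u\ge1$. If $u(t)<1$, then $u'\le0$ gives $v(\tau)\le v(t)e^{-(1-u(t))(\tau-t)}$ for $\tau\ge t$. Hence
$$
E+V(t)=\int_t^{\log R}v\,d\tau<\frac{v(t)}{1-u(t)},
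$$
that is, $w>1-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The bounds on $\Theta$ mean that $0<u<3$. A positive concave function on a half-line is non-decreasing, so $N'\ge0$ and $u'\le0$. Lemma \ref{lem:adm} applies, and $B>0$.

The idea is to regard $t$ and $w$ as independent variables, and to compare each point first with the circular orbit through it and then with the circular orbit of energy $E$. For fixed $t$ and all $w\ge0$ define
$$
h_t(w)=\begin{cases}\dfrac{3Y^2}{2uY-u'}&\text{if }Y=w+u-1>0,\\[2mm]0&\text{otherwise,}\end{cases}
\qquad \Xi(t,w)=\frac{h_t(w)-1}{w}\quad(w>0),
$$
where $u$ and $u'$ are evaluated at $t$. On the energy level, $h_t(w(t))=1/B(t)$. Therefore \eqref{eq:D} reads
\begin{equation}\label{eq:Xi}
(1+cp)D=3wYB_0B\,\big(\Xi(t,w(t))-\Xi(t_0,2)\big).
\end{equation}

First, $\Xi$ is strictly increasing in $w$. Indeed $h_t$ is convex, because $u>0$ and $u'\le0$. Also $h_t(0)<1$, because $h_t(0)=0$ if $u\le1$ and $h_t(0)\le3(u-1)/(2u)<1$ if $1<u<3$. So in
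$$
\Xi(t,w)=\frac{h_t(w)-h_t(0)}{w}-\frac{1-h_t(0)}{w}
$$
the first quotient is non-decreasing and the second is strictly decreasing.

Second, $\Xi(t,2)$ is non-decreasing in $t$. Indeed
$$
\frac1{h_t(2)}=\frac{2u(1+u)-u'}{3(1+u)^2}=\frac{2-2N+N'}{3},
$$
and the concavity of $N$ in $r^2=e^{2t}$ is exactly the inequality $N''\le2N'$.

For $t>t_0$ we have $w(t)>2$, and so
$$
\Xi(t,w(t))>\Xi(t,2)\ge\Xi(t_0,2).
$$
For $t<t_0$ both inequalities are reversed. By \eqref{eq:Xi}, Proposition \ref{prop:crit}\,$i)$ applies.
\end{proof}

\begin{remark}
Concavity cannot be replaced by monotonicity of $\Theta$. Take a decreasing function $u$ with values in $(0,3)$, and let $E$ be the energy of the circular orbit at a given $t_0$. Keeping $u(t_0)$ and $u'(t_0)$ fixed, we can make $-u''(t_0)$ so large that $S(t_0)>0$ in \eqref{eq:S}. The computation leading to \eqref{eq:end} does not use the sign of $S$. Together with \eqref{eq:deriv} it gives $\partial_\ell\Dt<0$ for $\ell$ close to $\ell_{\max}$.
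\end{remark}

\section{Proof of the concavity for steepening densities}

\begin{proof}[Proof of Theorem \ref{th:density}]
The slope $\gamma$ is non-decreasing, being positive and concave. The condition $\gamma(0^+)<3$ makes $f$ finite, and
\begin{equation}\label{eq:1u}
\frac1u=\int_0^1\tau^2\,\frac{\rho(r\tau)}{\rho(r)}\,d\tau.
\end{equation}
Since $\rho$ is strictly decreasing, $0<u<3$. If $\gamma$ is constant, so is $u$, and there is nothing more to prove. We therefore assume that $\gamma$ is not constant. Concavity in $r$ means that $\gamma''\le\gamma'$.

Let $\langle\cdot\rangle$ be the average over $\tau\in(0,1)$ with weight $\tau^2\rho(r\tau)$, and let $d=\gamma(r)-\gamma(r\tau)\ge0$. Differentiating \eqref{eq:1u} twice gives
$$
\beta=\langle d\rangle>0,\qquad \beta'=\langle d'\rangle+\langle d^2\rangle-\beta^2.
$$
Differentiation under the integral is allowed because $0\le\gamma'\le\gamma$. Since $\gamma'-\gamma$ is non-increasing, $d'\le d$.

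Put $\kappa=(1-u)/(1+u)$ and
$$
Q=2\beta+\kappa\beta^2-\beta'=(2+u)\beta+\kappa\beta^2-\gamma'.
$$
From $N'=u\beta/(1+u)^2$ we get $2N'-N''=N'Q/\beta$. So it suffices to prove that $Q>0$. For small $r$ we have $d<1$, hence $\langle d^2\rangle\le\beta$ and $Q\ge(1+\kappa)\beta^2>0$.

Suppose that $Q$ has a first zero $t_1$, and set $a=\beta/(1+u)$ at that point. Up to $t_1$ the function $N$ is concave in $r^2$ and larger than $1/4$. Therefore $N'\le2(N-\frac14)$ at $t_1$, which says that
\begin{equation}\label{eq:a}
0<a\le\frac{3-u}{2u}.
\end{equation}
At $t_1$ we have $\beta'=2\beta+\kappa\beta^2$ and $\gamma''\le\gamma'=(2+u)\beta+\kappa\beta^2$. Also $\kappa'=2u\beta/(1+u)^2$. Inserting these in
$$
Q'=(2+u+2\kappa\beta)\beta'-u\beta^2+\kappa'\beta^2-\gamma''
$$
yields
$$
\frac{Q'}\beta\ge Z:=(u+2)-(2u^2+5u-5)\,a+2(u^2-u+1)\,a^2.
$$
If $u\ge3/2$, then \eqref{eq:a} gives
$$
Z>(u+2)-\frac{(2u^2+5u-5)(3-u)}{2u}=\frac{(2u-3)(u^2+2u-5)}{2u}\ge0.
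$$
If $u<3/2$, then $au<3/2$ by \eqref{eq:a}, and
$$
Z=(u+2)(1-a)^2+a(3-2u)(3+u-au)>0.
$$
In both cases $Q'(t_1)>0$, which is impossible at a first zero.
\end{proof}

\section{Proof of the monotonicity for self-consistent fields}

In this section $\rho=\pm V^n$ with $V>0$. We write $W$ and $\eta$ for the functions $w$ and $Y$ at zero energy:
$$
W=\frac vV,\qquad \eta=W+u-1,\qquad z=|u|W=r^2V^{n-1}.
$$
Then
\begin{equation}\label{eq:self}
\gamma=nW,\qquad W'=W\eta,\qquad \gamma'=\gamma\eta,\qquad z'=z\big(2-(n-1)W\big).
\end{equation}
For every $E\le0$ we have $w\ge W$ and $Y\ge\eta$.

\subsection{The polytropes}

\begin{proof}[Proof of Theorem \ref{th:poly}]
The density $\rho=V^n$ is positive and strictly decreasing, so $0<u<3$ by \eqref{eq:1u}. As $r\to0$, $u\to3$ and $\gamma\to0$.

\emph{Step 1: admissibility.} Let $H=3\gamma-5\delta=3\beta-2\delta$ and $M=rv$. Using $M'=uM$, $\delta'=u(\gamma-\delta)$ and $\gamma'=\gamma(\gamma/n+2-\delta)$, we obtain the identity of Pohozaev type
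$$
\big(M\rho^{1/5}H\big)'=3\Big(\frac1n-\frac15\Big)\gamma^2M\rho^{1/5}\ge0.
$$
The function in brackets vanishes at the centre. Hence
\begin{equation}\label{eq:poho}
3\beta\ge2\delta>0.
\end{equation}
In particular $W\ge\gamma/5\ge\delta/3$, and so $\eta=W+2-\delta\ge2-2\delta/3>0$. Thus every $E\in(-1,0]$ is admissible, and $W$ is increasing.

\emph{Step 2: $c>0$.} At $t_0$ we have $k=6Yc$, $Y=1+u$ and $W\le2$. The last inequality gives $u\ge z/2$. Hence
$$
(1+u)k=(1+u)(3+u)-u\beta=3+7u-nz\ge3-\big(n-\tfrac72\big)z.
$$
This is positive if $n\le7/2$. Let $n>7/2$. As long as $W\le2/(n-1)$ we have $z<3W\le6/(n-1)$, and afterwards $z$ decreases by \eqref{eq:self}. So $(n-\frac72)z\le6(n-\frac72)/(n-1)<9/4$, and again $c>0$.

\emph{Step 3: the sign of $S$.} By Step 2, $k>0$ at every zero of $D$ in $I$. By Proposition \ref{prop:crit}\,$ii)$ it is enough to prove that $S<0$ wherever $k>0$. The condition $k>0$ means that $Y>Y_*$, where $Y_*$ is the positive root of $3Y_*^2=2uY_*+u\beta$.

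Since $\gamma'y=\gamma\eta/Y\le\beta+\delta$, formula \eqref{eq:S2} gives
$$
-\frac Su\ge T(y):=6\beta-\delta+\beta(6-5u+3\beta)y-5u\beta^2y^2.
$$
The polynomial $T$ is concave, and $T(0)>0$ by \eqref{eq:poho}. It remains to check that $T(1/Y_*)>0$. Write $Y_*=u\tau$, so that $\beta=u\tau(3\tau-2)$ and $\tau>2/3$. Using the equation for $Y_*$ and $6=2u+2\delta$, we find
\begin{align*}
Y_*\,T(1/Y_*)&=\beta(7u+3\beta-9Y_*)-\delta(Y_*-2\beta)\\
&=u\big[\beta(9\tau^2-15\tau+7)-\delta\tau(5-6\tau)\big].
\end{align*}
The quadratic $9\tau^2-15\tau+7$ has no real root, so the bracket is positive if $\tau\ge5/6$. If $\tau<5/6$, then \eqref{eq:poho} bounds it below by $\frac\beta2(3\tau-2)(12\tau-7)>0$.
\end{proof}

\subsection{The Thomas--Fermi atom}

We use the following classical facts \cite{Hille,LS}. The function $\chi$ is positive and strictly decreasing, its derivative at $0$ is finite, and $r^3\chi\to144$ as $r\to\infty$. Integrating the equation then gives $r^4\,d\chi/dr\to-432$.

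Now $\rho=-V^{3/2}$ and $u<0$. Put $\eps=-u>0$ and $b=-\beta$. Then $\gamma=3W/2$, and
\begin{equation}\label{eq:TF}
\begin{gathered}
\eps=W-1-\eta,\qquad b=3+\eps-\gamma=2-\tfrac12W-\eta,\\
W'=W\eta,\qquad \eta'=W\eta-\eps b,\qquad \eps'=\eps b.
\end{gathered}
\end{equation}
Thus $(W,\eta)$ solves an autonomous planar system. The facts above show that $W>1$, that $(W,\eps)\to(1,0)$ as $t\to-\infty$, and that $(W,\eta,\eps)\to(4,0,3)$ as $t\to+\infty$.

\begin{lemma}\label{lem:TF}
For all $t$ we have $W<4$, $0<\eta<3/10$, $b>0$ and
$$
q:=\frac{(W-1)(4-W)}{2\eta}<2W-\frac29.
$$
\end{lemma}

\begin{proof}
Each bound follows by showing that a solution which violates it once cannot have the required limit at $+\infty$.

On $\eta=0$ we have $\eta'=-\frac12(W-1)(4-W)$. So our solution cannot leave either of the sets $\{1<W\le4,\ \eta\le0\}$ and $\{W\ge4,\ \eta\ge0\}$ once it has entered. Inside them a non-constant solution moves away from $W=4$. Hence our solution never meets the lines $W=4$ and $\eta=0$, and it stays in $\{W<4,\ \eta>0\}$.

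On $\eta=3/10$ we have $\eta'=\frac12W^2-\frac{41}{20}W+\frac{221}{100}>0$. Since $\eta\to0$, this proves $\eta<3/10$.

On $b=0$ we have $b'=-\frac32W\eta<0$. If $b\le0$ at some time, then $\eps$ decreases from then on. This contradicts $\eps<W-1<3$ and $\eps\to3$.

Finally, \eqref{eq:TF} gives $\eta'/\eta=1+\frac32W-\eta-q$, and hence
\begin{equation}\label{eq:q}
q'=q^2-\big(1+\tfrac32W\big)q-\tfrac32W^2+5W-2.
\end{equation}
On the line $q=2W-\frac29$ this becomes $q'=-\frac12W^2+\frac{22}9W-\frac{140}{81}$, and therefore
$$
q\,(q-2W)'=qq'-W(W-1)(4-W)=\frac{280}{729}>0.
$$
If the last bound failed at some time, it would thus fail at all later times, and $\liminf_{t\to\infty}q\ge70/9$. As $W\to4$, the coefficients on the right side of \eqref{eq:q} tend to those of $q^2-7q-6$. This polynomial equals $4/81$ at $q=70/9$ and increases beyond that point. So $q'$ would eventually exceed a positive multiple of $q^2$, and $q$ would blow up in finite time. This is impossible because $\eta>0$.
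\end{proof}

\begin{proof}[Proof of Theorem \ref{th:TF}]
Since $Y\ge\eta>0$ and $r^2V\to0$ at $0$ and at $\infty$, every $E\le0$ is admissible. By \eqref{eq:S2}, $S=\eps\,\Sigma(y)$, where
$$
\Sigma(y)=6+2\eps-9b+\big(3b^2-(5\eps+6)b-\tfrac92W\eta\big)y+5\eps b^2y^2.
$$
For fixed $t$ this is a convex polynomial in $y$. The energy enters only through $y=1/Y\in(0,1/\eta]$.

\emph{Step 1: zero energy.} We have $q=(W-1)(1+b/\eta)$. Substituting \eqref{eq:TF} in $\Sigma$ gives
$$
(W-1)\,\Sigma(1/\eta)=5q^2-(14W-5)q+\tfrac{15}2W(W-1).
$$
The right side is convex in $q$, and $W-1<q<2W-\frac29$ by Lemma \ref{lem:TF}. Its values at the two ends of this interval are
$$
-\tfrac32W(W-1)<0\qquad\text{and}\qquad-\tfrac12\big(W-\tfrac76\big)^2-\tfrac{119}{648}<0.
$$
Hence $\Sigma(1/\eta)<0$. For $E=0$ this says that $S<0$ everywhere, and Proposition \ref{prop:crit}\,$ii)$ gives the result.

\emph{Step 2: a bound on the circular orbit.} Let $E<0$. By \eqref{eq:TF} and Lemma \ref{lem:TF}, at every point
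\begin{equation}\label{eq:b}
b=\tfrac32-\tfrac12\eps-\tfrac32\eta>\tfrac{21}{20}-\tfrac12\eps.
\end{equation}
Also $-3B=\eps(2Y-b)/Y^2$. At $t_0$ we have $Y=1-\eps$. With $\xi=\eps/Y$, inequality \eqref{eq:b} becomes $b/Y>\frac{21}{20}+\frac{11}{20}\xi$. Therefore
\begin{equation}\label{eq:B0}
-3B_0<\xi\Big(\frac{19}{20}-\frac{11}{20}\xi\Big)\le\frac{361}{880}<\frac12.
\end{equation}

\emph{Step 3: the points where $S\ge0$.} We claim that at such a point
\begin{equation}\label{eq:claim}
w>2\qquad\text{and}\qquad-3wB>1.
\end{equation}
Since $\Sigma$ is convex and $\Sigma(1/\eta)<0$, the inequality $\Sigma(y)\ge0$ forces $\Sigma(0)>0$, that is, $9b<6+2\eps$. Together with \eqref{eq:b} this gives $\eps>1/2$. It also gives $b<1+\eps$.

Next, by Lemma \ref{lem:TF},
$$
\frac{9W\eta}{2b}=\frac{9W(W-1)}{2(q-W+1)}>\frac{9W(W-1)}{2(W+\frac79)}>2(W-1)>2\eps.
$$
Hence $\Sigma(1/b)=2\eps-6b-9W\eta/(2b)<0$. So $\Sigma$ is negative between $1/b$ and $1/\eta$. Since $y\le1/\eta$ and $\Sigma(y)\ge0$, we must have $y<1/b$.

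It follows from \eqref{eq:b} that $w=Y+1+\eps>b+1+\eps>2$. Moreover, using $by<1$ and $b<1+\eps$,
$$
-3wB=\eps\,(2-by)\big(1+(1+\eps)y\big)\ge\eps\,\big(2+(1+\eps-b)y\big)>2\eps>1.
$$
This proves \eqref{eq:claim}.

\emph{Step 4: conclusion.} Suppose that $S\ge0$ at a zero of $D$ in $I$. By \eqref{eq:D}, $B_0=B(1+cp)$ at that point. By \eqref{eq:claim}, $B<0$ and $p>0$. Hence $B_0<0$, so $c>1/2$ and $1+cp>w/2$. This yields
$$
-3B_0>-\tfrac32wB>\tfrac12,
$$
which contradicts \eqref{eq:B0}. Thus $S<0$ at every zero of $D$ in $I$, and Proposition \ref{prop:crit}\,$ii)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In all four theorems the energy is admissible and $\partial_\ell\Dt>0$, so it suffices to apply Lemma \ref{lem:limits}. In Theorems \ref{th:main} and \ref{th:density} the limit $u_0$ exists by monotonicity, in Theorem \ref{th:poly} it equals $3$, and in Theorem \ref{th:TF} it equals $0$. We have $R<\infty$ in every case except the Thomas--Fermi potential at $E=0$, where $p_R=2$.
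\end{proof}

\end{document}
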